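\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SM}{\mathcal{S}_M}
\newcommand{\step}[1]{\bigskip\noindent\textit{#1}\bigskip\par\noindent}

\begin{document}

\title{Graphs with no long induced path or antipath are almost built by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The structure of graphs containing neither the $k$-vertex path nor its complement is known for $k\le 5$. We prove an approximate structure theorem for every $k$. For each $\eps>0$, every such graph on $n$ vertices can be partitioned into at most $n^{\eps}$ induced subgraphs, each obtained by repeated substitution from graphs of bounded size. We also show that such a graph has $m$ disjoint sets, each of size $\Omega(n/m^{1+\eps})$, that are pairwise complete or anticomplete; the case $m=2$ is a theorem of Bousquet, Lagoutte and Thomass\'e. The factor $n^\eps$ cannot be avoided. Among pairs of excluded prime graphs with at least five vertices, the structure theorem holds precisely for a path and an antipath.
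\end{abstract}

\section{Introduction}

Graphs are finite, and have no loops or parallel edges. We write $|G|$ for the number of vertices of a graph $G$, $\overline G$ for its complement, and $G[X]$ for the subgraph induced on $X\subseteq V(G)$. The set consisting of a vertex $v$ and its neighbors is $N[v]$. A \textit{copy} of $H$ is an induced subgraph isomorphic to $H$. A graph \textit{contains} $H$ if it has a copy of $H$, and is \textit{$H$-free} otherwise. The path with $k$ vertices is $P_k$, and an \textit{antipath} is the complement of a path. Our subject is the class $\G_k$ of $\{P_k,\overline{P_k}\}$-free graphs.

Two disjoint sets of vertices are \textit{complete} if all edges between them are present, and \textit{anticomplete} if none is. In either case they form a \textit{pure pair}. A \textit{pure blockade} is a collection of disjoint non-empty sets, called \textit{blocks}, every two of which form a pure pair. A vertex outside a set $X$ is \textit{mixed on} $X$ if it has both a neighbor and a non-neighbor in $X$. If $1<|X|<|G|$ and no vertex is mixed on $X$, then $X$ is a \textit{homogeneous set}. Graphs with at least four vertices and no homogeneous set are called \textit{prime}.

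To \textit{substitute} a graph $H_2$ for a vertex $v$ of a graph $H_1$, we replace $v$ by $H_2$ and join every vertex of $H_2$ to every former neighbor of $v$. For an integer $M\ge2$, let $\SM$ be the smallest class that includes all graphs with at most $M$ vertices and is closed under substitution. This is the class of graphs of modular-width at most $M$. Every prime graph contained in a member of $\SM$ has at most $M$ vertices.

For $k\ge4$ the graphs $P_k$ and $\overline{P_k}$ are prime, so $\G_k$ is closed under substitution. It is natural to ask how much of $\G_k$ this operation explains. For $k=4$ it explains everything, by a theorem of Seinsche \cite{Sei}:

\begin{theorem}\label{cograph}
A graph belongs to $\G_4$ if and only if it belongs to $\mathcal S_2$.
\end{theorem}

For $k=5$, Fouquet \cite{Fou} showed that the only prime member of $\G_5$ containing a five-cycle is the five-cycle itself. Chudnovsky and Maceli \cite{CM} studied the other prime members through their simplicial and antisimplicial vertices, and showed that a natural guess at a decomposition theorem is false. The case was settled by Chudnovsky, Esperet, Lemoine, Maceli, Maffray and Penev \cite{six}, using a new operation called split unification:

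\begin{theorem}\label{five}
The members of $\G_5$ are exactly the graphs that can be obtained from five-cycles and split graphs by substitution, split unification, and split unification in the complement.
\end{theorem}

We know of no structure theorem for any $k\ge6$. For general $k$, Bousquet, Lagoutte and Thomass\'e \cite{BLT} proved:

\begin{theorem}\label{blt}
For every $k$ there exists $c>0$ such that every $G\in\G_k$ with $|G|\ge2$ has a pure pair of sets, each of size at least $c|G|$.
\end{theorem}

Iterating \ref{blt} gives an induced subgraph in $\mathcal S_2$ with $|G|^{\gamma}$ vertices, for some small $\gamma>0$ depending on $k$, and hence the Erd\H{o}s--Hajnal property for $\G_k$. Chudnovsky, Scott, Seymour and Spirkl \cite{pure} extended \ref{blt} from paths to forests. Recently Nguyen \cite{Ngu} and Huang, Zhou and Zhou \cite{HZZ} proved the Erd\H{o}s--Hajnal property for $P_k$-free graphs. The structured subgraph supplied by each of these results has size only a small power of $|G|$. Our main result accounts for the whole graph:

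\begin{theorem}\label{main}
For every $k$ and every $\eps>0$ there exists $M$ such that the vertex set of every $G\in\G_k$ can be partitioned into at most $|G|^{\eps}$ sets, each inducing a member of $\SM$. In particular, $G$ has an induced subgraph in $\SM$ with at least $|G|^{1-\eps}$ vertices.
\end{theorem}

Thus \ref{cograph} holds in an approximate form for every $k$. Unlike \ref{five}, this is not an exact construction, and the value of $M$ that we obtain is very large. However, the factor $|G|^{\eps}$ is necessary, even for $k=5$ (see \ref{loss}).

Iterating \ref{blt} also gives a pure blockade with $m$ blocks of size at least $|G|/m^{C}$, where $C$ depends on $k$. We bring the exponent arbitrarily close to one:

\begin{theorem}\label{blockade}
For every $k$ and every $\eps>0$ there exists $c>0$ such that, for every integer $m\ge2$, every $G\in\G_k$ with $|G|\ge m^{1+\eps}$ has a pure blockade with $m$ blocks, each of size at least $c|G|/m^{1+\eps}$.
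\end{theorem}

Call a class of graphs \textit{almost modular} if for every $\eps>0$ there exists $M$ such that every graph $G$ in the class has an induced subgraph in $\SM$ with at least $|G|^{1-\eps}$ vertices. In contrast with \ref{blt}, this property does not extend from paths to other trees:

\begin{theorem}\label{iff}
Let $H_1,H_2$ be prime graphs, each with at least five vertices. The class of $\{H_1,H_2\}$-free graphs is almost modular if and only if one of $H_1,H_2$ is a path and the other is an antipath.
\end{theorem}

Several earlier ideas enter the proofs. We use the path argument of Gy\'arf\'as \cite{Gya}; variants of it are also central in \cite{BLT} and \cite{Ngu}. Recursing inside the sides of a pure pair, with a power of the size as potential, is standard (see \cite{APPRS,BLT}). The argument of Section 4 is modelled on the inductive proof of Sauer's lemma \cite{Sau}. A result of similar form to \ref{main}, for stable sets in graphs excluding a forest and a clique, is due to Nguyen, Scott and Seymour \cite{NSS}.

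The rest of the paper is arranged as follows. In Section 2 we relax pure blockades to ``divisions'', in which the parts interact in boundedly many ways, and we study the sets that have no efficient division. In Section 3 we show that graphs in $\G_k$ have no such sets. Section 4 converts a tree of divisions into a pure blockade, at small cost. In Section 5 we deduce \ref{main} and \ref{blockade}, and in Section 6 we give examples and prove \ref{iff}.

\section{Divisions and Rigid Sets}

In this section and the next, $0<\eps<1$, and $r,r',r_0,r_1,\dots$ denote integers that are at least two.

Let $G$ be a graph. A collection of disjoint non-empty subsets of $V(G)$ is \textit{$r$-simple} if its members can be partitioned into non-empty \textit{cells}, at most $r$ in total, so that every two cells lying in different members form a pure pair. Nothing is required of two cells in the same member.

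An \textit{$r$-division} of $X\subseteq V(G)$ is an $r$-simple collection $\mathcal D$ of subsets of $X$, each of size at most $(1-1/r)|X|$. Its members need not cover $X$. It is \textit{$\eps$-efficient} if
$$\sum_{D\in\mathcal D}|D|^{1-\eps}\ge|X|^{1-\eps}.$$
We say that $X$ is \textit{$(\eps,r)$-rigid} if $|X|\ge2$ and $X$ has no $\eps$-efficient $r$-division. Rigidity is a strong form of being prime. It is unchanged when $G$ is replaced by $\overline G$, and an $(\eps,r)$-rigid set is $(\eps,r')$-rigid for all $r'\le r$.

We start with two simple facts:

\begin{theorem}\label{basic}
Let $X$ be $(\eps,r)$-rigid.
\begin{enumerate}
\item $|X|>r$.
\item If $1/r\le\delta<1$, and $\mathcal D$ is an $r$-simple collection of subsets of $X$, each of size at most $(1-\delta)|X|$, then more than $\eps\delta|X|$ vertices of $X$ lie in no member of $\mathcal D$.
\end{enumerate}
\end{theorem}

\begin{proof}
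If $2\le|X|\le r$, the singletons form an $\eps$-efficient $r$-division of $X$. This proves \ref{basic}.1. If the conclusion of \ref{basic}.2 fails, then since $(1-\delta)^\eps\le1-\eps\delta$,
$$\sum_{D\in\mathcal D}|D|^{1-\eps}\ge\frac{(1-\eps\delta)|X|}{((1-\delta)|X|)^{\eps}}\ge|X|^{1-\eps},$$
and $\mathcal D$ is an $\eps$-efficient $r$-division of $X$, a contradiction. This proves \ref{basic}.2.
\end{proof}

An \textit{$r$-hierarchy on $Y$} is a rooted tree whose nodes are non-empty subsets of $V(G)$, with root $Y$, in which the children of each non-leaf node $A$ form an $r$-division of $A$. We fix a choice of cells for each of these divisions. A node is not counted among its own ancestors, and the \textit{height} of the hierarchy is the largest number of ancestors of a leaf. Note that the leaves are pairwise disjoint.

\begin{theorem}\label{tree}
Let $Y\subseteq V(G)$ and $2\le n_0\le|Y|$, where $n_0$ is real. Suppose that no subset of $Y$ of size at least $n_0$ is $(\eps,r)$-rigid. Let $h\ge1+r\ln(|Y|/n_0)$ be an integer. Then there is an $r$-hierarchy on $Y$ of height at most $h$, whose set of leaves $\mathcal Q$ satisfies:
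\begin{itemize}
\item every member of $\mathcal Q$ has size less than $n_0$,
\item $\sum_{Q\in\mathcal Q}|Q|^{1-\eps}\ge|Y|^{1-\eps}$, and
\item $\mathcal Q$ is $r^h$-simple.
\end{itemize}
\end{theorem}

\begin{proof}
Begin with the single node $Y$. While some leaf has size at least $n_0$, give it as children the members of one of its $\eps$-efficient $r$-divisions. The sum of $|Q|^{1-\eps}$ over the leaves never decreases. A non-leaf node with $i$ ancestors has size between $n_0$ and $e^{-i/r}|Y|$, and so $i\le r\ln(|Y|/n_0)$. Hence the height is at most $h$.

Call two vertices of a leaf $Q$ equivalent if they lie in the same cell of the division at every ancestor of $Q$. A class is specified by choosing a cell at the root, then a cell at the child including that cell, and so on. Thus there are at most $r^h$ classes altogether. Two classes in different leaves lie in cells of different children of the lowest common ancestor of those leaves, and so they form a pure pair. This proves \ref{tree}.
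\end{proof}

Next, we show that a large subset of a rigid set includes a large rigid set.

\begin{theorem}\label{subset}
For all $\eps$, $r'$ and $0<\delta\le1/2$ there exists $r$ with the following property. If $X$ is $(\eps,r)$-rigid, then every $Y\subseteq X$ with $|Y|\ge\delta|X|$ includes an $(\eps/2,r')$-rigid set of size at least $\delta^{2/\eps}|X|$.
\end{theorem}

\begin{proof}
Let $\beta=\delta^{2/\eps}$ and $h=\lceil1+r'\ln(1/\beta)\rceil$, and choose $r\ge\max((r')^h,2/\beta)$. Suppose that $X,Y$ form a counterexample. By \ref{basic}.1, $2\le\beta|X|\le|Y|$. So we may apply \ref{tree} with $\eps/2$, $r'$ and $n_0=\beta|X|$. Since $\beta\le1/2$, the resulting set of leaves $\mathcal Q$ is an $r$-division of $X$. But
$$\sum_{Q\in\mathcal Q}|Q|^{1-\eps}\ge(\beta|X|)^{-\eps/2}\sum_{Q\in\mathcal Q}|Q|^{1-\eps/2}\ge(\beta|X|)^{-\eps/2}(\delta|X|)^{1-\eps/2}\ge|X|^{1-\eps},$$
contradicting the rigidity of $X$. This proves \ref{subset}.
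\end{proof}

Finally, the Gy\'arf\'as path argument shows that rigid sets have no large sparse subsets:

\begin{theorem}\label{sparse}
For all $k$, $\eps$ and $0<\nu\le1/2$ there exist $r$ and $\sigma>0$ with the following property. If $G$ is $P_k$-free, $X\subseteq V(G)$ is $(\eps,r)$-rigid, $Y\subseteq X$, and $G[Y]$ has maximum degree at most $\sigma|X|$, then $|Y|<\nu|X|$.
\end{theorem}

\begin{proof}
Let $r'=\lceil8k/\eps\rceil$ and $\sigma=\nu^{2/\eps}\eps/(8k)$, and let $r$ be given by \ref{subset} for $\eps,r',\nu$. Suppose that $|Y|\ge\nu|X|$. Then $Y$ includes an $(\eps/2,r')$-rigid set $X'$ of size $n\ge\nu^{2/\eps}|X|$. For the rest of the proof we work in $G[X']$. This graph has maximum degree at most $\eps n/(8k)$, and $n>8k/\eps$ by \ref{basic}.1. Hence $|N[v]|\le\eps n/(4k)$ for every vertex $v$.

\step{(1) For all $0\le i\le k$ and $v_1,\dots,v_i\in X'$, deleting $N[v_1]\cup\dots\cup N[v_i]$ leaves a component with more than $n/2$ vertices.}
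Suppose not. Start with the vertex sets of the components, and merge any two sets of total size at most $n/2$ for as long as possible. We end with at most three pairwise anticomplete sets, each of size at most $n/2$. They cover all but at most $\eps n/4$ vertices of $X'$, contrary to \ref{basic}.2 with $\delta=1/2$. This proves (1).

\bigskip

Given $v_1,\dots,v_i$, let $C_i$ be the vertex set of the component in (1). It is unique, and $C_i\subseteq C_{i-1}$ for $i\ge1$. Choose $v_1\in C_0$. Suppose that $1\le i<k$, that $v_1,\dots,v_i$ is an induced path, and that $C_{i-1}\cup\{v_i\}$ induces a connected graph. Since $v_i$ is anticomplete to $C_i$, some $v_{i+1}\in C_{i-1}\setminus C_i$ has a neighbor in $C_i$. As $C_i$ is a component, $v_{i+1}$ is adjacent to $v_i$. So $v_1,\dots,v_{i+1}$ is an induced path, and $C_i\cup\{v_{i+1}\}$ induces a connected graph. Continuing, we obtain a copy of $P_k$, a contradiction. This proves \ref{sparse}.
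\end{proof}

\section{Excluding a Path and an Antipath}

The goal of this section is the following:

\begin{theorem}\label{norigid}
For all $k$ and $\eps$ there exists $r$ such that no graph in $\G_k$ has an $(\eps,r)$-rigid set.
\end{theorem}

Here is the idea. Cut a rigid set into two large pieces $S$ and $T$, and cover almost all of $T$ by boundedly many rigid sets. By rigidity, vertices of $S$ must be mixed on these sets, even after a few vertices are deleted. If some vertex splits one of them into two large pieces, we add that vertex to a path and repeat. Otherwise the vertices of $S$ have very few neighbors or very few non-neighbors in each set. In that case we lengthen paths or antipaths at many vertices at once.

A \textit{tail of length $a$} of a vertex $x$ is an induced path $x,v_1,\dots,v_a$ of $G$. Its \textit{shadow} is $N[v_1]\cup\dots\cup N[v_a]$, which is empty if $a=0$. The tail is \textit{$\tau$-thin on $X$} if its shadow has at most $\tau|X|$ vertices in $X$. An \textit{antitail} is a tail in $\overline G$, with its shadow also taken in $\overline G$.

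A set $X$ is \textit{$(a,b,\tau)$-equipped} if each of its vertices has a tail of length $a$ and an antitail of length $b$, both $\tau$-thin on $X$. In that case, every subset of $X$ of size at least $\beta|X|$ is $(a,b,\tau/\beta)$-equipped.

We first show how tails can be lengthened.

\begin{theorem}\label{matching}
Let $L,Y$ be disjoint subsets of $X\subseteq V(G)$, and let $0\le d\le e$. Suppose that every $s\in L$ has at most $e$ neighbors in $Y$, and has a tail of length $a$ whose shadow $W_s$ has at most $d$ vertices in $X$. Let $U$ be the set of vertices of $Y$ having a tail of length $a+1$ whose shadow has at most $3e$ vertices in $Y$. If $s_1y_1,\dots,s_my_m$ is a matching with each $s_i\in L$ and each $y_i\in Y\setminus U$, then $G[\{s_1,\dots,s_m\}]$ has maximum degree at most $d$.
\end{theorem}

\begin{proof}
First, if $s\in L$ is adjacent to $y\in Y\setminus U$, then $y\in W_s$. For otherwise $y$ followed by the tail of $s$ is a tail of $y$ of length $a+1$. Its shadow $N[s]\cup W_s$ has at most $e+d$ vertices in $Y$, and so $y\in U$.

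Now let $s_i$ be adjacent to $s_j$, and suppose that neither $s_i$ nor $y_i$ belongs to $W_{s_j}$. By the previous paragraph, $y_i$ is non-adjacent to $s_j$. Hence $y_i,s_i$ followed by the tail of $s_j$ is a tail of $y_i$ of length $a+2$. Its shadow $N[s_i]\cup N[s_j]\cup W_{s_j}$ has at most $2e+d$ vertices in $Y$. Deleting its last vertex shows that $y_i\in U$, a contradiction. Thus $W_{s_j}$ meets $\{s_i,y_i\}$ whenever $s_i$ is adjacent to $s_j$. These pairs are disjoint subsets of $X$, so there are at most $d$ of them. This proves \ref{matching}.
\end{proof}

We need one more definition. A \textit{$(p,\delta)$-handle} for $X$ consists of a partition $(S,T)$ of $X$ with $|S|,|T|\ge\delta|X|$, and an induced path $u_1,\dots,u_p$ disjoint from $X$, such that:
\begin{itemize}
\item $u_1,\dots,u_{p-1}$ have no neighbors in $X$, and
\item $u_p$ is complete to $S$ and anticomplete to $T$.
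\end{itemize}
When $p=0$ only the partition is required. So every set with at least two vertices has a $(0,1/3)$-handle.

\begin{proof}[Proof of $\ref{norigid}$]
Fix $k$. All sets in this proof are sets of vertices of graphs in $\G_k$. Call a triple $(a,b,p)$ of non-negative integers \textit{good} if for all $0<\eps<1$ and $0<\delta\le1/2$ there exist $r$ and $\tau>0$ such that no $(\eps,r)$-rigid, $(a,b,\tau)$-equipped set has a $(p,\delta)$-handle. Every set is $(0,0,\tau)$-equipped, so it suffices to prove that $(0,0,0)$ is good.

We prove that all triples are good. This is clear if $\max(a,b,p)\ge k$. Suppose that some triple $(a,b,p)$ is not good, and choose it with $a+b$ maximum, and then with $p$ maximum. Thus $(a+1,b,0)$, $(a,b+1,0)$ and $(a,b,p+1)$ are good. Let $\eps,\delta$ be values for which $(a,b,p)$ fails, and put
$$c=\eps\delta/4,\qquad\beta=c^{2/\eps}.$$

\step{(1) There exist $r_1$ and $0<\eta\le1/2$ such that in every $(\eps/2,r_1)$-rigid set $Y$, fewer than $c|Y|$ vertices have both a tail of length $a+1$ and an antitail of length $b$ that are $3\eta$-thin on $Y$; and the same holds with lengths $a$ and $b+1$.}
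Since $(a+1,b,0)$ and $(a,b+1,0)$ are good, there exist $r_0,\tau_0$ such that no $(\eps/4,r_0)$-rigid set is $(a+1,b,\tau_0)$-equipped or $(a,b+1,\tau_0)$-equipped. By \ref{subset}, we can choose $r_1$ so that every subset of size at least $c|Y|$ of an $(\eps/2,r_1)$-rigid set $Y$ includes an $(\eps/4,r_0)$-rigid set of size at least $\beta^2|Y|$. Then $\eta=\min(1/2,\beta^2\tau_0/3)$ is as required. This proves (1).

\bigskip

We choose the remaining constants in the following order.
\begin{itemize}
\item Since $(a,b,p+1)$ is good, choose $r_2\ge r_1$ and $\tau_2>0$ such that no $(\eps/2,r_2)$-rigid, $(a,b,\tau_2)$-equipped set has a $(p+1,\eta)$-handle.
\item Let $r_3$ be given by \ref{subset} for $\eps$, $r_2$ and $c$.
\item Let $r_4$ and $\sigma$ be given by \ref{sparse} for $k$, $\eps$ and $\nu=c\beta/4$.
\item Let $r\ge\max(r_3,r_4,1/\delta,2^{1+1/\beta})$, and let $\tau=\min(\beta\eta,\beta\tau_2,\sigma)$.
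\end{itemize}

By the choice of $\eps$ and $\delta$, some $G\in\G_k$ has an $(\eps,r)$-rigid, $(a,b,\tau)$-equipped set $X$ with a $(p,\delta)$-handle. Let this handle consist of $(S,T)$ and $u_1,\dots,u_p$. Take a maximal collection $Y_1,\dots,Y_q$ of disjoint $(\eps/2,r_2)$-rigid subsets of $T$, each of size at least $\beta|X|$. Then $q\le1/\beta$. By the choice of $r_3$, the set $Y_0=T\setminus(Y_1\cup\dots\cup Y_q)$ has size less than $c|X|$. Moreover, each of $Y_1,\dots,Y_q$ is $(a,b,\min(\eta,\tau_2))$-equipped.

\step{(2) For $1\le j\le q$, every $s\in S$ has either at most $\eta|Y_j|$ neighbors or at most $\eta|Y_j|$ non-neighbors in $Y_j$.}
Suppose not. The path $u_1,\dots,u_p,s$ is induced, and $u_1,\dots,u_p$ have no neighbors in $Y_j\subseteq T$. So this path, with the partition of $Y_j$ into neighbors and non-neighbors of $s$, is a $(p+1,\eta)$-handle for $Y_j$. This contradicts the choice of $r_2$ and $\tau_2$, and proves (2).

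\step{(3) For $1\le j\le q$, there exists $Z_j\subseteq X$ with $|Z_j|\le2c|Y_j|+c\beta|X|$ such that no vertex of $S\setminus Z_j$ is mixed on $Y_j\setminus Z_j$.}
Let $L$ be the set of vertices of $S$ with at most $\eta|Y_j|$ neighbors in $Y_j$. Let $U$ be the set of vertices of $Y_j$ with a tail of length $a+1$ that is $3\eta$-thin on $Y_j$. Every vertex of $Y_j$ has an antitail of length $b$ that is $\eta$-thin on $Y_j$, and so $|U|<c|Y_j|$ by (1).

Take a maximal matching between $L$ and $Y_j\setminus U$. Since $\tau|X|\le\eta|Y_j|$, we can apply \ref{matching} with $d=\tau|X|$ and $e=\eta|Y_j|$. It shows that the ends of the matching in $L$ induce a graph of maximum degree at most $\sigma|X|$. By \ref{sparse}, the matching has fewer than $c\beta|X|/4$ edges. Delete $U$ and both ends of every edge of the matching. This removes at most $c|Y_j|+c\beta|X|/2$ vertices, and what remains of $L$ is anticomplete to what remains of $Y_j$.

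By (2), every vertex of $S\setminus L$ has at most $\eta|Y_j|$ non-neighbors in $Y_j$. So the same argument applies to $S\setminus L$ in $\overline G$, using antitails and the second assertion of (1). After deleting at most $c|Y_j|+c\beta|X|/2$ further vertices, what remains of $S\setminus L$ is complete to what remains of $Y_j$. This proves (3).

\bigskip

Let $Z=Y_0\cup Z_1\cup\dots\cup Z_q$. Then
$$|Z|\le c|X|+2c|X|+qc\beta|X|\le4c|X|=\eps\delta|X|.$$
Hence $S\setminus Z$ and $T\setminus Z$ are non-empty, and each has size at most $(1-\delta)|X|$. Partition $T\setminus Z$ into the non-empty sets $Y_j\setminus Z$, and partition $S\setminus Z$ according to neighborhoods in $T\setminus Z$. By (3) this uses at most $q+2^q\le r$ cells, and cells on opposite sides form pure pairs. Thus $\{S\setminus Z,T\setminus Z\}$ is $r$-simple, contrary to \ref{basic}.2. This proves \ref{norigid}.
\end{proof}

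\section{From Hierarchies to Pure Blockades}

The leaves of an $r$-hierarchy of height $h$ need not form a pure blockade. We can obtain one by keeping a single cell of each leaf, as in \ref{tree}, but this may lose a factor of $r^h$. Here we show that, when any fixed graph is excluded, the loss can be made subexponential in $h$.

Given a hierarchy, a copy of $H$ is \textit{transversal} if its vertices lie in pairwise different leaves. A subset $Z$ of the union of the leaves is \textit{clean} if the non-empty intersections of $Z$ with the leaves form a pure blockade. For a function $w$ on vertices, $w(Z)$ denotes the sum of $w$ over $Z$.

\begin{theorem}\label{clean}
For every non-null graph $H$, integer $r\ge2$ and real $\theta>1$, there exists $c>0$ with the following property. Take an $r$-hierarchy of height at most $h$ in a graph $G$. Let $V$ be a subset of the union of its leaves that includes no transversal copy of $H$, and let $w$ be a positive function on $V$. Then some clean subset of $V$ has weight at least $c\theta^{-h}w(V)$.
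\end{theorem}

\begin{proof}
We use induction on $|H|$. We may assume that $V\ne\emptyset$, and so $|H|\ge2$. Let $H'$ be obtained from $H$ by deleting a vertex. Put $\lambda=\theta^{1/2}$ and $\kappa=\log_r\lambda$, and let $c'$ be the constant for $H'$, $r$ and $\lambda^{\kappa^2/16}$. Choose an integer $h_0$ such that every $h\ge h_0$ satisfies
$$\kappa^2h\ge4,\qquad\lambda^{\kappa h/2}\ge2,\qquad c'\kappa^2\lambda^{\kappa^2h/16}>32r^2.$$
It suffices to find a clean set of weight at least $\frac12\theta^{-h}w(V)$ when $h\ge h_0$, since then $c=\frac12\theta^{-h_0}$ works for all $h$. So assume $h\ge h_0$, and let $\ell=\lfloor\kappa^2h/4\rfloor$. Note that $\ell\ge\kappa^2h/8$.

Let $Z\subseteq V$, let $A$ be an ancestor of a leaf $Q$, and let $B$ be the child of $A$ that includes $Q$. We say that $A$ \textit{splits $Q$ in $Z$} if some vertex of $Z\cap(A\setminus B)$ is mixed on $Z\cap Q$. Let $m_Z(Q)$ be the number of ancestors that split $Q$ in $Z$. This number cannot increase when vertices are removed from $Z$. Choose $Z\subseteq V$ to maximize
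$$\Psi(Z)=\sum_{Q}\lambda^{-m_Z(Q)}w(Z\cap Q),$$
where the sum is over all leaves. Then $\Psi(Z)\ge\Psi(V)\ge\lambda^{-h}w(V)$. From now on we write $m(Q)$ for $m_Z(Q)$. For a leaf $Q$ and $x\in Z\cap Q$, put $\psi(x)=\lambda^{-m(Q)}w(x)$. Thus $\psi(Z)=\Psi(Z)$.

Let $x\in Z\cap Q$, where $Q$ is a leaf. For a node $A\supseteq Q$, let $K_A(x)$ be the set of vertices of $Z\cap Q$ with the same neighbors as $x$ in $(Z\cap A)\setminus Q$. When $A$ is the root, we call the sets $K_A(x)$ the \textit{classes} of $Q$. No vertex of $Z\setminus Q$ is mixed on a class of $Q$.

Now let $A$ be an ancestor of $Q$, with child $B\supseteq Q$. We say that $x$ is \textit{doubled at $A$} if some vertex of $Z\cap(A\setminus B)$ is mixed on $K_B(x)$, that is, if $K_A(x)\ne K_B(x)$. In that case $A$ splits $Q$ in $Z$. We say that $x$ is \textit{useful at $A$} if it is doubled at $A$, and at least $\ell$ ancestors of $Q$ strictly below $A$ split $Q$ in $Z$. Vertices in the same class are doubled at the same nodes.

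\step{(1) Every class $K$ of a leaf $Q$ satisfies $w(K)\le\lambda^{-m(Q)}w(Z\cap Q)$.}
Let $Z'=(Z\setminus Q)\cup K$. No ancestor splits $Q$ in $Z'$, and the contributions of the other leaves do not decrease. So $\Psi(Z')\ge\Psi(Z)-\lambda^{-m(Q)}w(Z\cap Q)+w(K)$, and the maximality of $\Psi(Z)$ proves (1).

\step{(2) For every leaf $Q$ and real $j\ge0$, at most $r^j$ classes of $Q$ consist of vertices doubled at no more than $j$ nodes. In particular, $Q$ has at most $r^{m(Q)}$ classes.}
Let $A$ be an ancestor of $Q$, with child $B\supseteq Q$. Every vertex of $Z\cap(A\setminus B)$ lies in another child of $A$. Hence two vertices in the same cell of $B$ have the same neighbors in $Z\cap(A\setminus B)$. It follows that each set $K_B(x)$ is the union of at most $r$ sets of the form $K_A(y)$.

Give mass one to $Z\cap Q$, and move from $Q$ up to the root. At each step, share the mass of each set $K_B(x)$ equally among the sets $K_A(y)$ that it includes. A class whose vertices are doubled at no more than $j$ nodes receives mass at least $r^{-j}$. This proves (2).

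\step{(3) If $m(Q)>\kappa h$, then the vertices of $Z\cap Q$ that are useful at $\ell$ or more nodes carry at least half of $\psi(Z\cap Q)$.}
Let $m=m(Q)$. On $Z\cap Q$ the function $\psi$ is proportional to $w$. By (1) and (2), the vertices doubled at no more than $\kappa m/2$ nodes carry a fraction of at most
$$r^{\kappa m/2}\lambda^{-m}=\lambda^{-m/2}\le1/2$$
of the weight. Every other vertex is doubled at more than $\kappa^2h/2\ge2\ell$ nodes, and is useful at all but the lowest $\ell$ of them. This proves (3).

\step{(4) The leaves $Q$ with $m(Q)\le\kappa h$ carry at least half of $\psi(Z)$.}
Suppose not. For a non-leaf node $A$, let $F_A$ be the set of vertices useful at $A$. Summing over non-leaf nodes, (3) gives $\sum_A\psi(F_A)\ge\ell\psi(Z)/4$, while $\sum_A\psi(Z\cap A)\le h\psi(Z)$. So there is a node $A$ with
$$\psi(F_A)\ge\frac{\ell}{4h}\psi(Z\cap A)\ge\frac{\kappa^2}{32}\psi(Z\cap A)>0.$$
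Each $x\in F_A$ lies in some child $B$ of $A$, and some vertex of $Z$, in a cell $C$ of another child, is mixed on $K_B(x)$. There are at most $r^2$ choices of $(B,C)$, and all vertices of $C$ have the same neighbors in $B$. Hence there are a child $B$ of $A$, a vertex $u\in Z\cap(A\setminus B)$, and a set $F\subseteq F_A\cap B$, such that $u$ is mixed on $K_B(x)$ for every $x\in F$, and
$$\psi(F)\ge\frac{\kappa^2}{32r^2}\psi(Z\cap A).$$

We claim that $F$ includes no transversal copy of $H'$. Suppose that it does, and replace each vertex $x$ of the copy, one at a time, by a member of $K_B(x)$. By the definition of $K_B(x)$, we still have a transversal copy of $H'$. Since $u$ is mixed on each of these sets, we can choose which of the new vertices are adjacent to $u$. As $u$ lies in a leaf disjoint from $B$, we obtain a transversal copy of $H$ in $V$, a contradiction. This proves the claim.

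Apply the inductive hypothesis to $F$ with the weights $\psi$. There is a clean set $F'\subseteq F$ with $\psi(F')\ge c'\lambda^{-\kappa^2h/16}\psi(F)$. Let $Z'=(Z\setminus B)\cup F'$, and let $Q$ be a leaf that meets $F'$. Since $Z'\cap B$ is clean, no ancestor of $Q$ strictly below $A$ splits $Q$ in $Z'$. At least $\ell$ such ancestors split $Q$ in $Z$, because the vertices of $F'$ are useful at $A$. Thus $m_{Z'}(Q)\le m(Q)-\ell$. Consequently
$$\Psi(Z')-\Psi(Z)\ge\lambda^{\ell}\psi(F')-\psi(Z\cap A)\ge\left(\frac{c'\kappa^2\lambda^{\kappa^2h/16}}{32r^2}-1\right)\psi(Z\cap A)>0,$$
contrary to the choice of $Z$. This proves (4).

\bigskip

From each leaf $Q$ that meets $Z$ and has $m(Q)\le\kappa h$, choose a class of maximum weight. No vertex of one chosen class is mixed on another, so every two of them form a pure pair, and their union is clean. By (2), each of these leaves has at most $r^{\kappa h}=\lambda^h$ classes. Since $w\ge\psi$, it follows from (4) that the union has weight at least
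$$\tfrac12\lambda^{-h}\Psi(Z)\ge\tfrac12\lambda^{-2h}w(V)=\tfrac12\theta^{-h}w(V).$$
This proves \ref{clean}.
\end{proof}

\section{The Structure Theorem}

Combining the last two sections, we obtain a decomposition from which both \ref{main} and \ref{blockade} follow.

\begin{theorem}\label{step}
For all $k$ and $0<\eps\le1/2$ there is an integer $M$ with the following property. Every $G\in\G_k$ with $n\ge2$ vertices has a pure blockade $\mathcal B$ such that $n/M\le|B|\le n/2$ for all $B\in\mathcal B$, and
$$\sum_{B\in\mathcal B}|B|^{1-\eps}\ge n^{1-\eps}.$$
\end{theorem}

\begin{proof}
By \ref{norigid}, choose $r$ such that no graph in $\G_k$ has an $(\eps/2,r)$-rigid set. Let $\theta=e^{\eps/(4r)}$, and let $c$ be given by \ref{clean} for $P_k$, $r$ and $\theta$. Choose $t\ge2$ with $c\theta^{-2}t^{\eps/4}\ge2$, and let $h=\lceil1+r\ln t\rceil$. Then $\theta^{-h}\ge\theta^{-2}t^{-\eps/4}$. Finally, let $M\ge\max(2t,r^{2h})$.

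If $n\le M$, take the blocks to be the singletons. Otherwise, apply \ref{tree} to $V(G)$ with $\eps/2$ and $n_0=n/t$. We obtain an $r$-hierarchy of height at most $h$. It has at most $r^h$ leaves, each of size less than $n/t$. Let $V$ be their union, and give each vertex of a leaf $Q$ the weight $w(x)=|Q|^{-\eps/2}$. Then $w(V)\ge n^{1-\eps/2}$. By \ref{clean}, there is a clean set $Z\subseteq V$ with $w(Z)\ge c\theta^{-h}n^{1-\eps/2}$.

The non-empty intersections of $Z$ with the leaves form a pure blockade. Each block $B=Z\cap Q$ satisfies
$$|B|^{1-\eps}\ge|B||Q|^{-\eps}\ge w(B)(n/t)^{-\eps/2}.$$
So the sum of $|B|^{1-\eps}$ over all blocks is at least $c\theta^{-2}t^{\eps/4}n^{1-\eps}\ge2n^{1-\eps}$. The blocks of size less than $n/M$ contribute at most $r^hM^{-1/2}n^{1-\eps}\le n^{1-\eps}$ to this sum, and we discard them. This proves \ref{step}.
\end{proof}

We can now prove \ref{main}, whose statement we recall:

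\begin{theorem}\label{main2}
For every $k$ and every $\eps>0$ there exists $M$ such that the vertex set of every $G\in\G_k$ can be partitioned into at most $|G|^{\eps}$ sets, each inducing a member of $\SM$.
\end{theorem}

\begin{proof}
We may assume that $\eps\le1$. Put $\gamma=\eps/2$. Let $M$ satisfy \ref{step} for $k$ and $\gamma$, and increase it if necessary so that $M^{\gamma}\ge1/\gamma$.

\step{(1) Every $G\in\G_k$ has an induced subgraph in $\SM$ with at least $|G|^{1-\gamma}$ vertices.}
We use induction on $|G|$, and may assume that $|G|\ge2$. Let $B_1,\dots,B_q$ be the blocks given by \ref{step}; then $q\le M$. By induction, each $B_i$ includes a set $A_i$ with $G[A_i]\in\SM$ and $|A_i|\ge|B_i|^{1-\gamma}$. Since the blockade is pure, $G[A_1\cup\dots\cup A_q]$ is obtained by substituting the graphs $G[A_i]$ for the vertices of a $q$-vertex graph. So it belongs to $\SM$, and it has at least $|G|^{1-\gamma}$ vertices. This proves (1).

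\bigskip

Let $G\in\G_k$. If $|G|\le M$, one set suffices. Otherwise, repeatedly remove a subgraph given by (1). When $n$ vertices remain, we remove at least $n^{1-\gamma}$ of them, and by concavity this lowers $n^\gamma$ by at least $\gamma$. So there are at most $|G|^\gamma/\gamma\le|G|^{2\gamma}$ steps. This proves \ref{main2}.
\end{proof}

\begin{proof}[Proof of $\ref{blockade}$]
We may assume that $\eps\le1$. Let $\gamma=\eps/(1+\eps)$, and let $M$ be given by \ref{step} for $k$ and $\gamma$. Put $n_0=|G|/m^{1+\eps}$, so that $1\le n_0<|G|$. Start with the single block $V(G)$. While some block $B$ has size greater than $n_0$, replace it by the blocks that \ref{step} gives for $G[B]$. We end with a pure blockade $\mathcal B$ whose blocks have sizes between $n_0/M$ and $n_0$, and $\sum_{B\in\mathcal B}|B|^{1-\gamma}\ge|G|^{1-\gamma}$. Hence $|\mathcal B|\ge(|G|/n_0)^{1-\gamma}=m$. This proves \ref{blockade}, with $c=1/M$.
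\end{proof}

\section{Limits of the Structure Theorem}

First, we show that no single value of $M$ works for all $\eps$ in \ref{main}. In particular, $|G|^\eps$ cannot be replaced by a constant, or by any function that is $|G|^{o(1)}$.

\begin{theorem}\label{loss}
For every $M$ there exist $\eps>0$ and arbitrarily large graphs $G\in\G_5$ in which every induced subgraph belonging to $\SM$ has at most $|G|^{1-\eps}$ vertices.
\end{theorem}

\begin{proof}
Let $G_1$ be the half graph with vertices $a_1,\dots,a_M,b_1,\dots,b_M$, whose edges are the pairs $a_ib_j$ with $i+j>M$. It is prime and belongs to $\G_5$ (see \cite{CM}). Obtain $G_{t+1}$ by substituting a copy of $G_t$ for every vertex of $G_1$. Then $G_t\in\G_5$ and $|G_t|=(2M)^t$. A $G_1$-free induced subgraph of $G_{t+1}$ misses one of the $2M$ substituted copies of $G_t$. By induction, every $G_1$-free induced subgraph of $G_t$ has at most $(2M-1)^t$ vertices. Since all members of $\SM$ are $G_1$-free, this proves \ref{loss}.
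\end{proof}

Next we prove \ref{iff}, which says:

\begin{theorem}\label{iff2}
Let $H_1,H_2$ be prime graphs, each with at least five vertices. The class of $\{H_1,H_2\}$-free graphs is almost modular if and only if one of $H_1,H_2$ is a path and the other is an antipath.
\end{theorem}

\begin{proof}
The ``if'' part follows from \ref{main}. For the converse, suppose that the class is almost modular. Since $\SM$ is closed under complementation, the class of $\{\overline{H_1},\overline{H_2}\}$-free graphs is almost modular as well.

\step{(1) We may assume that $H_1$ and $\overline{H_2}$ are trees.}
Suppose that neither $H_1$ nor $H_2$ is a forest. Erd\H{o}s \cite{Erd} proved that for every $g$ there exist $\gamma>0$ and arbitrarily large graphs $G$ of girth greater than $g$ with no stable set larger than $|G|^{1-\gamma}$. For $g=\max(|H_1|,|H_2|)$ these graphs are $\{H_1,H_2\}$-free and triangle-free.

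If a substitution yields a triangle-free graph, then either the replaced vertex is isolated or the substituted graph has no edges. It follows by induction that triangle-free members of $\SM$ are $M$-colorable. Hence every induced subgraph of $G$ in $\SM$ has at most $M|G|^{1-\gamma}$ vertices. As $\gamma$ does not depend on $M$, the class is not almost modular, a contradiction.

So one of $H_1,H_2$ is a forest, and similarly one of $\overline{H_1},\overline{H_2}$ is a forest. By counting edges, a graph with at least five vertices and its complement cannot both be forests. Since prime graphs and their complements are connected, this proves (1).

\bigskip

Suppose that $H_1$ and $\overline{H_2}$ are not both paths. By taking complements we may assume that $H_1$ is not a path, and so it contains $K_{1,3}$. A $P_5$-free tree with at least five vertices has two leaves with a common neighbor, and so is not prime. Therefore $\overline{H_2}$ contains $P_5$, and $H_2$ contains a four-cycle.

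Let $F$ be the incidence graph of a projective plane of order $q$, and let $G$ be its line graph. Then $G$ contains neither $K_{1,3}$ nor a four-cycle, so it is $\{H_1,H_2\}$-free. Also $|F|=2(q^2+q+1)$ and $|G|=(q+1)(q^2+q+1)$. Let $M\ge3$. Any set of more than $M|F|$ edges of $F$ includes a subgraph of minimum degree greater than $M$, and hence a path with $M+1$ edges. Such a path gives a copy of the prime graph $P_{M+1}$ in $G$. So every induced subgraph of $G$ in $\SM$ has at most $M|F|\le2M|G|^{2/3}$ vertices. Since $q$ can be arbitrarily large, this is a contradiction. This proves \ref{iff2}.
\end{proof}

Lastly, Bonamy, Bousquet and Thomass\'e \cite{BBT} showed that \ref{blt} remains true if we exclude only the cycles of length at least $k$ and their complements. This is not so for \ref{main}. Let $G$ have vertex set $\{1,\dots,m\}^2$, with $(a,b)$ adjacent to $(a',b')$ when $(a-a')(b-b')<0$. This is a permutation graph, so it contains no cycle of length at least five and no complement of one. Marcus and Tardos \cite{MT} proved that an $m\times m$ zero-one matrix avoiding a fixed permutation matrix has $O(m)$ non-zero entries. Since $P_{M+1}$ is a permutation graph, every induced subgraph of $G$ in $\SM$ has $O(|G|^{1/2})$ vertices, for each fixed $M\ge3$.

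\end{document}
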